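\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathscr N}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Abundance of real lines from a single hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N15, 14P25}

\begin{document}
\maketitle

\begin{flushright}
From one, learn them all.\\[1mm]
VIRGIL (1st century BC)
\end{flushright}
\bigskip

\section{Annunciation}

The purpose of this note is to give an elementary proof of a theorem of
S.~Finashin and V.~Kharlamov \cite{FK1} and of C.~Okonek and A.~Teleman
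\cite{OT}. It concerns a generic real hypersurface of degree $2n-1$ in
$P^{n+1}$, the number $\NN_\R$ of its real lines, and their signed count
$\NN^e_\R$, which is an Euler number (see \ref{Euler}). The theorem says that
\begin{equation}\label{bound}
\NN_\R\ge\NN^e_\R=(2n-1)!!.
\end{equation}

Since the signed count is the same for all hypersurfaces, it is enough to find
one on which the real lines can be seen. We take the zero set of
\begin{equation}\label{model}
F=\sum_{j=1}^{n}\,(u^2+v^2+x_1^2+\dots+x_n^2)^{n-j}
\prod_{m=1-j}^{j-1}(x_j-mv).
\end{equation}
A sum of squares stays irreducible on every real line. This forces a real line
on $\{F=0\}$ to annihilate one linear factor in each of the $n$ products, so
there are $1\cdot3\cdots(2n-1)$ such lines. At each of them the Jacobi matrix
is triangular and its determinant is a square, so all the signs are positive.
These two observations, Propositions \ref{lines} and \ref{signs}, are the whole
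computation. They also show that the bound \eqref{bound} is sharp for every $n$.

The signed count on quintic threefolds goes back to J.~Solomon \cite{So}. For
general $n$, the proofs in \cite{FK1} and \cite{OT} pass to the Grassmannian of
oriented planes, split the relevant bundle into $n$ bundles of rank two,
multiply the characteristic classes of the summands, and evaluate the product
on the fundamental class. A later proof by S.~Basu, A.~Lerario, E.~Lundberg and
C.~Peterson \cite{BLLP} combines the Kac--Rice formula, the volume of the
Grassmannian, and the expectation of a random determinant. We keep only the
starting point that these proofs share, namely that the sum of indices is well
defined and independent of the section. No covering, complex structure,
characteristic class or integral is needed to evaluate it.

Computing an Euler number on one convenient section is a classical device, used
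for cubic surfaces in \cite{KW}, for example. The Jacobi matrix at a line is
also well known, see \cite{FK1, OT, FK3}. In \cite[\S3.3]{FK3} the index of one
line is found from the polynomial $\sum x_ju^{2n-2j}v^{2j-2}$, for which this
matrix is the identity. The powers of a quadratic form in \eqref{model} are a
polynomial counterpart of the splitting in \cite{FK1, OT}. What we have not met
before is a polynomial whose real lines can all be listed, with their signs,
for every $n$. Sharpness of \eqref{bound} is due to Schl\"afli \cite{Sc} for
$n=2$, and for $n=3$ it was recently established by T.~Brazelton \cite{Br} by a
certified computer calculation. For $n\ge4$ it appears to be new.

\section{Creation}

\subsection{Charts and orientation}\label{charts}
Let $G$ be the Grassmannian of $2$-planes $p\subset\R^{n+2}$, $n\ge1$, that is,
of real lines in $P^{n+1}$. Let $E\to G$ be the vector bundle whose fiber over
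$p$ is the space $\Sym^{2n-1}(p^*)$ of forms of degree $2n-1$ on $p$. Its rank
is $2n=\dim G$. A real form $f$ of degree $2n-1$ on $\R^{n+2}$ gives the section
$s_f(p)=f|_p$, which vanishes exactly at the real lines of the hypersurface
$\{f=0\}$.

Any system of linear coordinates $u,v,x_1,\dots,x_n$ on $\R^{n+2}$ gives a chart
of $G$, formed by the planes $\{x_j=a_ju+b_jv,\ 1\le j\le n\}$, and a frame of
$E$ over this chart. We order the coordinates and the frame as follows:
\begin{equation}\label{order}
a_1,b_1,\dots,a_n,b_n;\qquad u^{2n-1},\,u^{2n-2}v,\,\dots,\,v^{2n-1}.
\end{equation}

\begin{lemma}[cf.\ {\cite[Proposition 12]{OT}}]\label{orientation}
The resulting charts of the total space $E$ define an orientation of it.
\end{lemma}

\begin{proof}
The coordinate basis of $T_pG=p^*\otimes(\R^{n+2}/p)$ consists of the vectors
$u\otimes e_j$, $v\otimes e_j$, where $e_j$ is the class of
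$\partial/\partial x_j$. Passing to another chart changes the basis $(u,v)$ of
$p^*$ by a matrix $A$ and the basis $(e_j)$ by a matrix $B$. So the orientation
is multiplied by the sign of
\[
\det(A\otimes B)\,\det(\Sym^{2n-1}A)
=(\det A)^n(\det B)^2\,(\det A)^{n(2n-1)}>0.\qedhere
\]
\end{proof}

\subsection{The model hypersurface}
From now on the coordinates are fixed, and we write \eqref{model} as
\[
F=q^{n-1}P_1+q^{n-2}P_2+\dots+P_n,
\]
where $q=u^2+v^2+x_1^2+\dots+x_n^2$ and $P_j=\prod_{|m|<j}(x_j-mv)$.

\begin{proposition}\label{lines}
The zeros of $s_F$ are the $(2n-1)!!$ planes
\[
p_k=\{x_1=k_1v,\ \dots,\ x_n=k_nv\},\qquad k\in\Z^n,\quad |k_j|<j.
\]
\end{proposition}

\begin{proof}
All the $P_j$ vanish on $p_k$, hence so does $F$. Conversely, let $F|_p=0$.
Suppose that $P_j|_p\ne0$ for some $j$, and take the largest such $j$. Dividing
the equation $F|_p=0$ by $(q|_p)^{n-j}$, we see that $q|_p$ divides $P_j|_p$.
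But a positive definite binary quadratic form is irreducible over $\R$, and
cannot divide a nonzero product of real linear forms. Thus every $P_j$ vanishes
on $p$, and hence one of its linear factors does. This means that $p=p_k$ for
some $k$.
\end{proof}

\begin{proposition}\label{signs}
At each $p_k$, the Jacobian determinant of $s_F$ with respect to \eqref{order}
is positive.
\end{proposition}

\begin{proof}
In our chart $s_F=F(u,v,a_1u+b_1v,\dots,a_nu+b_nv)$. Its derivatives at $p_k$
with respect to $a_j$ and $b_j$ are $ug_j$ and $vg_j$, where $g_j$ is the
restriction of $\partial F/\partial x_j$ to $p_k$. As all the $P_i$ vanish on
$p_k$,
\[
g_j=\Bigl(q^{n-j}\,\frac{\partial P_j}{\partial x_j}\Bigr)\Big|_{p_k}
=c_j\,u^{2n-2j}v^{2j-2}+(\text{terms of higher degree in }v),
\]
where $c_j=\prod_{|m|<j,\;m\ne k_j}(k_j-m)\ne0$. The lowest powers of $v$ in
$ug_1,vg_1,\dots,ug_n,vg_n$ are therefore $v^0,v^1,\dots,v^{2n-1}$, in this
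order. So the Jacobi matrix is triangular with diagonal
$c_1,c_1,\dots,c_n,c_n$, and its determinant is $(c_1\cdots c_n)^2$.
\end{proof}

\section{Day of Reckoning}

\subsection{The Euler number}\label{Euler}
The \emph{index} $I^e_p(s)$ of a section $s$ of $E$ at an isolated zero $p$ is
the local degree of $s$ written in a chart \eqref{order}. At a transverse zero
it is the sign of the Jacobian determinant. We use the Poincar\'e--Hopf theorem
in its usual form (see, e.g., \cite[Lemma 5]{OT}): \emph{if a vector bundle of
rank $r$ over a closed $r$-manifold has oriented total space, then all its
sections with isolated zeros have the same sum of indices.} This sum is the
Euler number of the bundle. For $E$, oriented by Lemma \ref{orientation}, we
denote it by $\NN^e_\R$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item $\NN^e_\R=(2n-1)!!$.
\item If all zeros of a section $s$ of $E$ are isolated, then
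$\sum_p|I^e_p(s)|\ge(2n-1)!!$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{lines} and \ref{signs}, the section $s_F$ has $(2n-1)!!$
zeros, each of index $+1$. This is (1). For (2), note that
$\sum_p|I^e_p(s)|\ge\sum_pI^e_p(s)=\NN^e_\R$.
\end{proof}

\begin{corollary}\label{estimate}
If a real hypersurface $\{f=0\}\subset P^{n+1}$ of degree $2n-1$ has finitely
many real lines $\ell$, then $\sum_\ell|I^e_\ell(s_f)|\ge(2n-1)!!$. A generic
real hypersurface of this degree has finitely many real lines, and at least
$(2n-1)!!$ of them.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{main}(2) for $s=s_f$. For each $p$ the linear
map $f\mapsto f|_p$ is onto, so by the parametric transversality theorem the
forms $f$ for which $s_f$ has a non-transverse zero make up a set of measure
zero. This set is semialgebraic, so it lies in a proper algebraic subset. For
all other $f$ the zeros of $s_f$ are finite in number and have indices $\pm1$.
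\end{proof}

\begin{corollary}\label{sharp}
For every $n$, the real forms of degree $2n-1$ whose hypersurface contains
exactly $(2n-1)!!$ real lines include a nonempty open set. In particular, the
bound \eqref{bound} is attained by generic nonsingular hypersurfaces.
\end{corollary}

\begin{proof}
Since $G$ is compact and the zeros of $s_F$ are transverse, $s_f$ has as many
zeros as $s_F$ for all $f$ close to $F$. A neighborhood of $F$ lies in no proper
algebraic subset.
\end{proof}

\begin{remark}
All the real lines of $\{F=0\}$ pass through the point $[1:0:\dots:0]$.
Projection from this point turns them into the solutions of
$P_1=\dots=P_n=0$ in $P^n$. Thus the double factorial appears here as the
B\'ezout number of $n$ equations of degrees $1,3,\dots,2n-1$.
\end{remark}

\section{Earthly Matters}

\subsection{Cubic surfaces}
For $n=2$ the model is
\[
F=x_1(u^2+v^2+x_1^2+x_2^2)+x_2(x_2^2-v^2).
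\]
Its real lines are $\{x_1=0,\ x_2=kv\}$ with $k=0,\pm1$, and their Jacobi
matrices are
\[
\begin{bmatrix}
1&0&0&0\\
0&1&0&0\\
1+k^2&0&3k^2-1&0\\
0&1+k^2&0&3k^2-1
\end{bmatrix}.
\]
It is shown in \cite[\S4.2]{FK1} that the lines of index $+1$ on a cubic surface
are Segre's hyperbolic lines and those of index $-1$ are his elliptic ones. So
our count generalizes the case of three hyperbolic lines and no elliptic ones.

\subsection{Comparison of orientations}
The manifold $E$ is connected, so the choice of its orientation affects only the
overall sign of $\NN^e_\R$ and none of the estimates. For completeness, we check
that our choice is that of \cite{FK1}. Nothing above depends on this check.

In \cite{FK1} an oriented plane is viewed as the real part of a complex line on
which $q$ vanishes. If $L$ is the dual of this line, the fiber of $E$ is viewed
as the real part of $\bigoplus_{j=1}^nL^{n+j-1}\bar L^{n-j}$. Both the base and
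the fiber get their complex orientations.

It suffices to compare at the plane $\{x_1=\dots=x_n=0\}$. Here the complex line
is spanned by $(1,-i,0,\dots,0)$, its dual $L$ is spanned by $z=u+iv$, and the
$a_j-ib_j$ are complex coordinates on the tangent space. Complex coordinates
$\alpha_j-i\beta_j$ on the fiber correspond to the form
\[
\sum_{j=1}^n|z|^{2n-2j}\bigl(\alpha_j\re z^{2j-1}+\beta_j\im z^{2j-1}\bigr).
\]
The $2n$ minus signs cancel, so the orientation of \cite{FK1} is given by
$a_1,b_1,\dots,a_n,b_n$ followed by $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$.
Modulo $|z|^2$ we have
\[
z^{2j-1}\equiv(z-\bar z)^{2j-2}z=(-4)^{j-1}v^{2j-2}(u+iv).
\]
Hence the frame formed by the pairs $|z|^{2n-2j}(\re z^{2j-1},\im z^{2j-1})$ is
obtained from the frame formed by the pairs $|z|^{2n-2j}v^{2j-2}(u,v)$ by a
triangular matrix in which each diagonal entry $(-4)^{j-1}$ occurs twice. The
latter frame is unitriangular with respect to the monomials \eqref{order}. So
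the two orientations agree.

\section{Terra Incognita}

\subsection{The other extreme}
By Corollary \ref{sharp}, the least number of real lines on a generic real
hypersurface of degree $2n-1$ in $P^{n+1}$ is $(2n-1)!!$. The greatest number
equals the number of complex lines for $n=2$ (see \cite{Sc}) and for $n=3$ (see
\cite{Br}). Is this so for every $n$?

\subsection{Subspaces of higher dimension}
Real $3$-planes on hypersurfaces of odd degree also have an invariant signed
count, see \cite{FK2}. Is the resulting lower bound sharp, and can it too be
read off from a single polynomial?

\end{document}
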